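\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{On universal expansions below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<\beta<2$. A $\beta$-expansion is universal if every finite word of zeros and ones occurs in it. We prove that if $\beta$ is smaller than the golden ratio and is not a Perron number, then every interior point of $[0,1/(\beta-1)]$ has a universal expansion. This covers all transcendental and all rational bases below the golden ratio. The bound is sharp, and earlier results did not go beyond $\sqrt2$. For every $\beta\in(1,2)$ without exact overlaps, we also show that the points with no universal expansion form a set of the same Hausdorff dimension as the univoque set. We treat the exceptional points as those whose branches all avoid a hole, as Baker, Dajani and Jiang \cite{BDJ} do for univoque points. No Diophantine condition on $\beta$ is needed.
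\end{abstract}

\section{Introduction}

Fix $1<\beta<2$ and put $M=1/(\beta-1)$. Every $x\in[0,M]$ can be written as
\[
x=\pi\big((d_n)_{n=1}^\infty\big):=\sum_{n=1}^{\infty}d_n\beta^{-n},\qquad d_n\in\{0,1\}.
\]
The sequence $(d_n)$ is an expansion of $x$. It is \emph{universal} if it contains every finite word over $\{0,1\}$. We study the set
\[
V_\beta:=\{x\in(0,M): x\text{ has no universal expansion}\}.
\]
We write $U_\beta$ for the univoque set, that is, the points of $(0,M)$ with exactly one expansion, and $\varphi=(1+\sqrt5)/2$ for the golden ratio.

Sidorov \cite{Si} proved that $V_\beta$ has Lebesgue measure zero; see also \cite{DV,Ba}. The set is known to be non-empty when $\beta\geq\varphi$ and when $\beta$ is a Pisot number. Dajani and Jiang \cite{DJ} showed that it has Hausdorff dimension one for the multinacci numbers. Two problems arise.
\begin{itemize}
\item[(1)] For which $\beta<\varphi$ does every interior point have a universal expansion?
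\item[(2)] How large is $V_\beta$ in general?
\end{itemize}

The first problem comes from the work of Erd\H{o}s, Jo\'o and Komornik \cite{EJK}. Arrange the finite sums of distinct non-negative powers of $\beta$ in increasing order, and let $L(\beta)$ be the upper limit of the gaps between them. Erd\H{o}s and Komornik \cite{EK} proved that $L(\beta)=0$ implies $V_\beta=\emptyset$. They established $L(\beta)=0$ for $\beta\leq2^{1/4}$, with one possible exception. Akiyama and Komornik \cite{AK} reached all $\beta\leq 2^{1/3}$. Feng \cite{Fe} proved $L(\beta)=0$ whenever $\beta<\sqrt2$ and $\beta^2$ is not a Pisot number.

These proofs divide the digit positions into residue classes. Some classes create small differences, and another class steers the sum to the required place. A class can steer on its own only if $\beta^2\leq2$. To our knowledge, $V_\beta$ has not been shown to be empty for any $\beta>\sqrt2$, and its dimension has not been determined for a typical $\beta>\sqrt2$.

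We solve both problems for all but countably many bases. Our setting resembles that of Baker, Dajani and Jiang \cite{BDJ}. They view $U_\beta$ as the set of points that no composition of inverse branches carries into a hole, the switch region. By thickening the hole at its endpoints and replacing it by finitely many cylinders, they obtain a finite directed graph. We adapt their cylinders and endpoint condition in section 5. For $V_\beta$, the hole is an arbitrary open set. The main ingredient is a counting argument: avoiding any hole at all forces the number of distinct branches to grow slowly, in the sense of entropy.

Several ideas in the proof have predecessors. Adding small differences to obtain a long progression is done in \cite{EK}, and for Assouad dimension in \cite{FHOR}. Our use of entropy on many scales is inspired by Hochman \cite{Ho}, and collecting contributions to a single scale from disjoint blocks resembles the variance summation of Kittle and Kogler \cite{KK}. Jordan and Rapaport \cite{JR} obtained related conclusions for ergodic measures under exponential separation, which we do not assume. The Perron condition appears in the work of Sidorov and Solomyak \cite{SS} on the lower limit of the gaps.

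The answer one expects to (1) is that the Pisot numbers are the only exceptions. We prove this for $\beta\leq\sqrt2$. In $(\sqrt2,\varphi)$ we leave the non-Pisot Perron numbers undecided. We also do not prove the stronger statement $L(\beta)=0$.

Section 2 sets up the dynamics and states our results. Section 3 contains the counting argument, and section 4 applies it to bases below the golden ratio. In section 5 we pass to cylinders and finite graphs. Section 6 gives examples, and section 7 describes what remains open.

\section{Preliminaries and Main Results}

Let $J=(0,M)$ and $T_d(x)=\beta x-d$ for $d\in\{0,1\}$. For a word $u=d_1\ldots d_n$ put
\begin{equation}\label{Tu}
T_u(x):=T_{d_n}\circ\cdots\circ T_{d_1}(x)=\beta^nx-\sum_{i=1}^nd_i\beta^{n-i}.
\end{equation}
We call $u$ \emph{admissible} at $x$ if $T_u(x)\in J$. Neither $T_0$ nor $T_1$ sends a point outside $J$ into $J$. So admissibility, although it is a condition on the final point alone, implies that $x$ and all intermediate points lie in $J$. The word $u$ is admissible exactly on the open interval $J_u:=T_u^{-1}(J)$, which has length $M\beta^{-n}$. The intervals $J_0$ and $J_1$ cover $J$, and they overlap in the switch region
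\[
S:=J_0\cap J_1=(1/\beta,\,M/\beta).
\]
The reflection $x\mapsto M-x$ interchanges $T_0$ and $T_1$.

A \emph{path} from $x$ is a sequence $(d_n)$ all of whose prefixes are admissible at $x$. Its \emph{points} are $x_n=T_{d_1\ldots d_n}(x)$, with $x_0=x$. The paths from $x$ are exactly the expansions of $x$ that are not eventually constant. We write
\[
P_n(x):=\{T_u(x):u\in\{0,1\}^n\}\cap J,\qquad O(x):=\bigcup_{n\geq0}P_n(x).
\]

For $0<\delta\leq(M-1)/2$ let $C_\delta=[\delta,M-\delta]$. We use two simple facts.
\begin{itemize}
\item[(C1)] Each $x\in C_\delta$ has a digit $d$ with $T_d(x)\in C_\delta$. Indeed, if $\beta x>M-\delta$, then $\beta x-1\in C_\delta$.
\item[(C2)] For each $x\in J$, the set $O(x)$ meets $C_\delta$. Indeed, $\beta\delta\leq M-\delta$, so the $T_0$-orbit of a point $x<\delta$ cannot jump over $C_\delta$. The case $x>M-\delta$ is symmetric.
\end{itemize}

\begin{Definition}
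A non-empty set $K\subseteq J$ is \emph{saturated} if $O(x)\subseteq K$ for all $x\in K$. A \emph{survivor set} is a saturated set $K\neq J$ that is closed in $J$. Its \emph{hole} is $J\setminus K$.
\end{Definition}

Since each $J_u$ is open, the closure in $J$ of a saturated set is saturated.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(1)] Every survivor set is contained in $V_\beta$ and is nowhere dense.
\item[(2)] If $x\in V_\beta$, then some point of $O(x)$ lies in a survivor set.
\item[(3)] Every survivor set contains a minimal one. If $K$ is minimal, then $O(x)$ is dense in $K$ for each $x\in K$.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) A universal expansion is a path whose points visit every $J_w$. Each open subinterval of $J$ contains some $J_w$, so these points are dense in $J$. They cannot all lie in a survivor set. Nowhere density follows because $V_\beta$ has measure zero \cite{Si,Ba}.

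(2) Otherwise $O(y)$ is dense in $J$ for every $y\in O(x)$. List the finite words as $w_1,w_2,\ldots$. Move $x$ into $J_{w_1}$ and follow $w_1$, then move into $J_{w_2}$ and follow $w_2$, and so on. This produces a universal expansion of $x$.

(3) By (C2), all survivor sets meet a fixed compact set $C_\delta$. So a chain of them has non-empty intersection, and Zorn's lemma applies. For the last claim, note that the closure of $O(x)$ in $J$ is a survivor set inside $K$.
\end{proof}

A finite saturated set is a survivor set. If $\beta\geq\varphi$, then $\{1/(\beta^2-1),\beta/(\beta^2-1)\}$ is such a set. If $\beta$ is Pisot, then $O(1)$ is such a set, because it lies in $\mathbb Z[\beta]$ and is bounded in every Galois embedding. This explains the two known obstructions.

Recall that a Perron number is a real algebraic integer greater than one whose other conjugates all have strictly smaller modulus. Our main result is the following.

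\begin{Theorem}\label{Main}
Let $1<\beta<\varphi$. If $\beta$ is not a Perron number, then every $x\in(0,M)$ has a universal expansion.
\end{Theorem}

\begin{Corollary}\label{sqrt2}
Let $1<\beta\leq\sqrt2$. Every $x\in(0,M)$ has a universal expansion if and only if $\beta$ is not a Pisot number.
\end{Corollary}

Answering a question of Kenyon, Peres and Solomyak \cite{PS} showed that the set
\[
A(\beta):=\Big\{\sum_{i=0}^ne_i\beta^i:\ n\geq0,\ e_i\in\{-1,1\}\Big\}
\]
is dense in $\mathbb R$ for almost every $\beta\in(\sqrt2,2)$. Below the golden ratio we can replace their null set of exceptions by an explicit countable set.

\begin{Corollary}\label{pm}
If $1<\beta<\varphi$ is not a Perron number, then $A(\beta)$ is dense in $\mathbb R$.
\end{Corollary}

We say that $\beta$ has \emph{no exact overlaps} if it is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. This holds whenever $\beta$ is not an algebraic integer.

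\begin{Theorem}\label{Dim}
If $\beta\in(1,2)$ has no exact overlaps, then $\dim_H(V_\beta)=\dim_H(U_\beta)$.
\end{Theorem}

Our last theorem concerns the bases that Theorem \ref{Main} omits. Its hypothesis on the point $1$ plays the role of the endpoint condition in \cite{BDJ}.

\begin{Theorem}\label{Graph}
Let $\beta<\varphi$ be an algebraic number with no conjugate of modulus one, and suppose that $1$ has a universal expansion. Then $V_\beta\neq\emptyset$ if and only if there is a finite saturated set.
\end{Theorem}

\section{Splittings in a survivor set}

The \emph{level} of a number $\varepsilon\neq0$ is the integer $\ell(\varepsilon)$ defined by
\[
\beta^{-\ell(\varepsilon)-1}<|\varepsilon|\leq\beta^{-\ell(\varepsilon)}.
\]

\begin{Definition}
Let $(d_n)$ be a path with points $x_n$. A \emph{splitting} of the path consists of integers $0\leq a<b$ and a word $v$ of length $b-a$ such that
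\[
\varepsilon:=T_v(x_a)-x_b\neq0.
\]
Its \emph{support} is $\{a+1,\ldots,b\}$, and its \emph{maturity} is $b+\ell(\varepsilon)$.
\end{Definition}

By (\ref{Tu}), replacing $d_{a+1}\ldots d_b$ by $v$ changes $x_n$ by $\beta^{n-b}\varepsilon$ for every $n\geq b$. So the maturity is the time at which this change has size about one. The changes caused by splittings with disjoint supports add up. A hole therefore limits the number of splittings that can mature together.

\begin{Lemma}\label{mult}
Let $K$ be a survivor set and $\delta>0$. There are positive integers $s$ and $r$ with the following property. Take any path from a point of $K$ whose points stay in $C_\delta$, and any integer $\tau$. Then the path does not have $r$ splittings of maturity $\tau$ whose supports are pairwise disjoint and contained in $\{1,\ldots,\tau-s\}$.
\end{Lemma}
\begin{proof}
Cut $J$ into finitely many intervals of length at most $\delta/3$. By Lemma \ref{basic}, each of them contains an open interval disjoint from $K$. Hence there is $\gamma>0$ such that every open interval of length $\delta$ in $J$ contains an open interval of length $\gamma$ lying in the hole. Choose $s$ with $\beta^{-s}<\gamma$, and choose $r\geq2\delta\beta^{s+1}$.

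Suppose that $r$ such splittings exist, and put $n=\tau-s$. Each one changes $x_n$ by an amount of modulus in $(\beta^{-s-1},\beta^{-s}]$. At least $r/2$ of these amounts have the same sign, say positive. Perform the corresponding replacements one after another. We obtain words $u$ of length $n$ whose values $T_u(x_0)$ start at $x_n$, increase by steps smaller than $\gamma$, and end beyond $x_n+\delta$.

The interval $(x_n,x_n+\delta)$ lies in $J$, so one of these values falls in the hole. That value belongs to $J$, hence to $P_n(x_0)\subseteq K$. This is a contradiction. The negative sign is handled in the same way.
\end{proof}

The next lemma converts entropy into a supply of different levels. All entropies are taken in base two.

\begin{Lemma}\label{kraft}
Let $Y$ be a random variable with values in a finite set $P\subset\mathbb R$. For $y\in P$ let $\Lambda(y)=\{\ell(y'-y):y'\in P,\ y'\neq y\}$. Then $H(Y)\leq2\,\mathbb E\,\#\Lambda(Y)$.
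\end{Lemma}
\begin{proof}
We build a tree with root $P$. Suppose that a vertex $Q\subseteq P$ has diameter $D>0$. Partition its convex hull into four intervals of equal length, and let the non-empty pieces of $Q$ be its children. The leaves are the points of $P$.

Each $y\in Q$ has a point of $Q$ at a distance between $D/2$ and $D$ from it, while the children of $Q$ have diameter at most $D/4$. Along the branch leading to $y$, these distances therefore fall by a factor of at least $2>\beta$ at each step. So their levels are distinct, and the depth of $y$ is at most $\#\Lambda(y)$.

The tree gives a prefix code for $Y$ over four symbols. By Shannon's inequality, $H(Y)$ is at most twice the expected depth.
\end{proof}

\begin{Proposition}\label{entropy}
Let $K$ be a survivor set and $\delta>0$. Let $(d_n)$ be a random path from a fixed point $x_0\in K$ whose points stay in $C_\delta$. Put
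\[
h_k:=\liminf_{n\to\infty}\frac1n\sum_{0\leq i<n/k}H\big(x_{(i+1)k}\mid d_1,\ldots,d_{ik}\big).
\]
Then $h_k\to0$ as $k\to\infty$.
\end{Proposition}
\begin{proof}
Suppose that $h_k>c>0$ for infinitely many $k$. Take $s$ and $r$ from Lemma \ref{mult}, and fix an integer $p\geq10r/c$. Fix also an integer $s_*$ with $\beta^{s_*}\geq M$. Every non-zero difference of two points of $J$ has level at least $-s_*$.

We choose $p$ block lengths inductively, starting with $s_1=s$. Given $s_j$, choose $k_j$ with
\[
h_{k_j}>c\qquad\text{and}\qquad k_j\geq4(s_j+s_*)/c.
\]
There are only finitely many non-zero numbers $\sum_{i<k_j}e_i\beta^i$ with $e_i\in\{-1,0,1\}$. Let $D_j\geq0$ be an integer bounding their levels from above, and put
\[
s_{j+1}=s_j+D_j+k_j.
\]
Note that we need no estimate on the size of $D_j$.

Fix $j$ and write $k=k_j$. Let $N_j$ be the number of pairs $(i,\ell)$ such that $0\leq i<n/k$, $\ell\geq s_j$, and $\ell$ is the level of $y'-x_{(i+1)k}$ for some other point $y'\in P_k(x_{ik})$. For each such pair choose a corresponding splitting, and say that it has type $j$. Its support is $\{ik+1,\ldots,(i+1)k\}$ and its maturity is $(i+1)k+\ell$.

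Apply Lemma \ref{kraft} conditionally on $d_1,\ldots,d_{ik}$, with $P=P_k(x_{ik})$. At most $s_j+s_*$ levels are smaller than $s_j$. So for all large $n$,
\[
\mathbb E N_j\geq\frac{cn}{2}-\Big(\frac n{k_j}+1\Big)(s_j+s_*)\geq\frac{cn}5.
\]
Hence some realisation of the path has $N_1+\cdots+N_p\geq pcn/5$. When $n$ is large, all the maturities lie in $\{1,\ldots,2n\}$. So at least $pc/10\geq r$ of the chosen splittings have a common maturity $\tau$.

It remains to look at their supports. Two of them with the same type come from different values of $i$, so their supports are disjoint. One of type $j$ has level between $s_j$ and $D_j$, so its support lies in
\[
(\tau-D_j-k_j,\ \tau-s_j]\subseteq(\tau-s_{j+1},\ \tau-s_j].
\]
The intervals on the right are disjoint for different $j$, and all of them end by time $\tau-s$. This contradicts Lemma \ref{mult}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

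For a survivor set $K$, let
\[
\mathcal D(K):=\{y-y':\ y,y'\in P_n(x)\text{ for some }x\in K\text{ and }n\geq0\}\subseteq\mathbb Z[\beta].
\]
We call a number $\Delta$ \emph{reversible} if
\[
\beta^n\Delta=\sum_{i=0}^{n-1}e_i\beta^i\quad\text{for some }n\geq0\text{ and }e_i\in\{-1,0,1\}.
\]
If the difference of two points is not reversible, then no two words of equal length send them to the same point.

\begin{Proposition}\label{rev}
If $K$ is a minimal survivor set, then every element of $\mathcal D(K)$ is reversible.
\end{Proposition}
\begin{proof}
Suppose that $u$ and $v$ are words of equal length, both admissible at some $z\in K$, and that $\Delta=T_u(z)-T_v(z)$ is not reversible. By (\ref{Tu}), the difference $T_u-T_v$ is constantly equal to $\Delta$. Put $\delta_0=(M-1)/3$ and $C=C_{\delta_0}$.

Let $y\in K\cap C$. By minimality there is a word $w$ with $T_w(y)\in J_u\cap J_v$. By (C2), we can extend $wu$ and $wv$ to words $A_y$ and $B_y$ that send $y$ into the interior of $C$. The same words work for all points near $y$. Since $K\cap C$ is compact, we may assume that all the words $A_y,B_y$ have length at most some fixed $N$.

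One step multiplies the distance to either endpoint of $J$ by at most $\beta$. So the intermediate points along these words lie in $C_\delta$, where $\delta=\delta_0\beta^{-N}$.

We now construct a random path in rounds, starting from a point of $K\cap C$. If a round begins at $y$, we toss a fair coin and follow $A_y$ or $B_y$ accordingly. Consider two realisations whose coins first differ in a given round. After the words $wu$ and $wv$ of that round, their points differ by $\pm\Delta$. Thus their points differ at every later time.

Fix $t\geq0$ and $k\geq N$, and condition on the coins of all rounds that begin before time $t$. These coins determine $d_1,\ldots,d_t$. The next $\lfloor k/N\rfloor-1$ rounds end by time $t+k$. Their coins are independent and fair, and by the previous paragraph they can be recovered from $x_{t+k}$. Therefore
\[
H(x_{t+k}\mid d_1,\ldots,d_t)\geq\lfloor k/N\rfloor-1.
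\]
This gives $\liminf_kh_k\geq1/N$, contrary to Proposition \ref{entropy}.
\end{proof}

We shall use the following theorem of Boyd \cite{Bo}. If an irreducible integer polynomial has exactly $p$ roots of maximal modulus, and one of them is real, then it is a polynomial in $z^p$.

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $\beta<\varphi$ and $V_\beta\neq\emptyset$. We must show that $\beta$ is a Perron number. By Lemma \ref{basic} there is a minimal survivor set $K$.

\emph{Step 1: $\beta$ is an algebraic integer.} The inequality $\beta<\varphi$ says that $1<M/\beta$. So the $T_0$-orbit of any point of $(0,1/\beta]$ enters $(1/\beta,1]\subset S$. By symmetry, the $T_1$-orbit of any point of $[M/\beta,M)$ also enters $S$. Hence there is a point $c\in K\cap S$, and
\[
1=T_0(c)-T_1(c)\in\mathcal D(K).
\]
By Proposition \ref{rev}, $\beta$ is a root of a polynomial
\[
Q(z)=z^n-\sum_{i=0}^{n-1}e_iz^i,\qquad e_i\in\{-1,0,1\}.
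\]

\emph{Step 2: a function attached to a conjugate.} Let $\beta'$ be a conjugate of $\beta$ with $|\beta'|>1$, and write $\Delta\mapsto\Delta'$ for the corresponding embedding of $\mathbb Q(\beta)$. Reversibility gives
\begin{equation}\label{conj}
|\Delta'|\leq\frac1{|\beta'|-1}\qquad\text{for all }\Delta\in\mathcal D(K).
\end{equation}
Let $(d_i)$ and $(\tilde d_i)$ be two paths from a point $x\in K$. Then $\sum_{i\leq m}(d_i-\tilde d_i)\beta^{m-i}\in\mathcal D(K)$ for every $m$. Apply (\ref{conj}), divide by $|\beta'|^m$ and let $m\to\infty$. We find that
\[
g(x):=\sum_{i=1}^\infty d_i(\beta')^{-i}
\]
does not depend on the path. The function $g:K\to\mathbb C$ is bounded, and
\begin{equation}\label{equiv}
g(T_d(x))=\beta'g(x)-d\qquad\text{whenever $d$ is admissible at }x\in K.
\end{equation}

\emph{Step 3: no conjugate has modulus greater than $\beta$.} Suppose that $|\beta'|>\beta$, and let $\kappa$ be the supremum of the slopes $|g(x)-g(y)|/|x-y|$ over distinct $x,y\in K$. By (\ref{equiv}), applying a common admissible digit to a pair multiplies its slope by $|\beta'|/\beta>1$.

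Two points with no common admissible digit lie on opposite sides of $S$, so their distance is at least the length $|S|$. Thus any pair can be moved by common digits until its distance is at least $|S|$. It follows that $\kappa\leq2\sup|g|/|S|<\infty$.

A pair with a common digit has slope at most $\kappa\beta/|\beta'|$. If $x<y$ have no common digit, then $x<c<y$, and each of the pairs $(x,c)$ and $(c,y)$ has one. So the same bound holds for $(x,y)$. Hence $\kappa\leq\kappa\beta/|\beta'|$, which forces $\kappa=0$. But (\ref{equiv}) gives $g(T_0(c))-g(T_1(c))=1$, a contradiction.

\emph{Step 4: no other conjugate has modulus $\beta$.} Suppose that exactly $p\geq2$ conjugates have modulus $\beta$, and let $\omega=e^{2\pi i/p}$. By Step 3 and Boyd's theorem, all the numbers $\omega^j\beta$ are conjugates of $\beta$. Averaging the equations $\omega^{-jn}Q(\omega^j\beta)=0$ over $j$ gives
\[
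\beta^n=\sum_{0\leq i<n,\ i\equiv n\ (\mathrm{mod}\ p)}e_i\beta^i.
\]
Therefore $1<1/(\beta^p-1)$, that is, $\beta^p<2$.

For $1\leq j\leq p$, put $M_j=\beta^{p-j}/(\beta^p-1)$, so that $M_1+\cdots+M_p=M$. Using paths in base $\beta^p$, we can write any $t_j\in(0,M_j)$ as
\[
t_j=\sum_{i\geq0}d_{j+ip}\,\beta^{-j-ip},
\]
with digits that are not eventually constant. Fix $x\in K$. Every decomposition $x=t_1+\cdots+t_p$ with $t_j\in(0,M_j)$ then gives a path from $x$, by interleaving the digits. For the conjugate $\beta'=\omega\beta$, Step 2 yields
\[
g(x)=\sum_{j=1}^p\omega^{-j}t_j.
\]
One such decomposition is $t_j=xM_j/M$. Increasing $t_1$ and decreasing $t_2$ by the same small amount gives another, and it changes the right-hand side. This contradiction shows that $\beta$ is a Perron number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sqrt2}]
We saw in section 2 that $V_\beta\neq\emptyset$ for Pisot numbers, so assume that $\beta$ is not Pisot. If $\beta<\sqrt2$ and $\beta^2$ is not Pisot, then $L(\beta)=0$ by \cite{Fe}, and $V_\beta=\emptyset$ by \cite{EK}.

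Otherwise $\beta^2$ is a Pisot number or equals $2$. Then $\beta$ is an algebraic integer, and its only possible conjugates of modulus at least one are $\pm\beta$. Since $\beta$ is not Pisot, $-\beta$ is a conjugate. So $\beta$ is not Perron, and Theorem \ref{Main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pm}]
For $u=d_1\ldots d_n$ we have
\[
2T_u(M/2)-M=\sum_{i=1}^n(1-2d_i)\beta^{n-i}\in A(\beta).
\]
By Theorem \ref{Main}, the set $O(M/2)$ is dense in $J$. So the closure $\overline{A(\beta)}$ contains $[-M,M]$. This closure is invariant under the maps $z\mapsto\beta z\pm1$. If it contains $[-R,R]$ with $R\geq1$, it therefore contains $[-\beta R-1,\beta R+1]$. Hence it is all of $\mathbb R$.
\end{proof}

\section{Hausdorff dimension and finite graphs}

\subsection{Replacing the switch region by cylinders}

Let $\sigma$ be the shift map, and put
\[
\Sigma:=\{d\in\{0,1\}^{\mathbb N}:\ \pi(\sigma^nd)\notin S\text{ for all }n\geq0\}.
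\]
This is a subshift, because $S$ is open. Let $h$ be its topological entropy. As in \cite{BDJ}, we describe it by forbidden words. A word $w$ is \emph{forbidden} if $\overline{J_w}\subset S$. A sequence lies in $\Sigma$ exactly when it contains no forbidden word. Let $W_L$ be the set of words of length $L$ that contain no forbidden word.

\begin{Lemma}\label{sigma}
We have $\limsup_{L\to\infty}L^{-1}\log_2\#W_L\leq h$ and $\dim_H(U_\beta)=h/\log_2\beta$.
\end{Lemma}
\begin{proof}
Let $b_m$ be the number of words of length $m$ that occur in $\Sigma$. By compactness there is $L_0\geq m$ such that the first $m$ letters of any word in $W_{L_0}$ occur in $\Sigma$. Cutting a word of $W_L$ into blocks of length $m$ gives $\#W_L\leq b_m^{L/m}2^{L_0}$. The first claim follows on letting $L$ and then $m$ tend to infinity.

The second claim is well known, and we recall the argument. Let $\Sigma'$ be $\Sigma$ with the countably many eventually constant sequences removed. An element of $\Sigma'$ is a path whose points avoid $S$. So $d_{n+1}=0$ implies $x_n\leq1/\beta$, and $d_{n+1}=1$ implies $x_n\geq M/\beta$.

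If two elements of $\Sigma'$ first differ at position $n+1$, their values therefore differ by at least $|S|\beta^{-n}$ and at most $M\beta^{-n}$. Thus $\pi$ is bi-Lipschitz on $\Sigma'$ for the metric that assigns them the distance $\beta^{-n}$. In this metric, a subshift of entropy $h$ has Hausdorff dimension $h/\log_2\beta$, by Furstenberg's formula \cite{Fu}.

Finally, a point of $\pi(\Sigma')$ has a unique expansion unless its path hits an endpoint of $S$, and every unique expansion lies in $\Sigma$. So $\pi(\Sigma')$ and $U_\beta$ differ by a countable set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dim}]
A universal expansion of $x$ visits $S$, so $x$ has a second expansion. Hence $U_\beta\subseteq V_\beta$, and only the upper bound for $\dim_H(V_\beta)$ needs proof.

Fix $\eta>0$, and choose $L$ with $\#W_L\leq2^{L(h+\eta)}$. For small $\delta$ let
\[
S_\delta:=\{y:T_0(y),T_1(y)\in C_\delta\}=\Big[\frac{1+\delta}\beta,\frac{M-\delta}\beta\Big].
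\]
Choose $\delta$ so small that $\overline{J_w}\subseteq S_\delta$ for each of the finitely many forbidden words $w$ of length at most $L$. Let $Z$ be the set of points having a path whose visits to $S_\delta$ have lower frequency zero.

We claim that $K\cap C_\delta\subseteq Z$ for every survivor set $K$. Start a random path at $x_0\in K\cap C_\delta$. At a point of $S_\delta$, choose the next digit by a fair coin. At any other point, take the only digit that keeps the path in $C_\delta$, which exists by (C1). Since $\beta$ has no exact overlaps, $x_t$ and $x_{t+k}$ determine the digits between them. Hence
\[
H(x_{t+k}\mid d_1,\ldots,d_t)=H(d_{t+1},\ldots,d_{t+k}\mid d_1,\ldots,d_t)=\sum_{j=t}^{t+k-1}\mathbb P(x_j\in S_\delta).
\]
So $h_k=\liminf_nn^{-1}\sum_{j<n}\mathbb P(x_j\in S_\delta)$ for every $k$. By Proposition \ref{entropy} this number is zero. Fatou's lemma now shows that almost every realisation visits $S_\delta$ with lower frequency zero, which proves the claim.

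By Lemma \ref{basic}(2) and (C2), it follows that $V_\beta\subseteq\bigcup_uT_u^{-1}(Z)$. Therefore $\dim_H(V_\beta)\leq\dim_H(Z)$.

Take a path as in the definition of $Z$, and cut it into blocks of length $L$. Each block outside $W_L$ contains a visit to $S_\delta$. So for any $\theta>0$ there are infinitely many $n$ such that at most $\theta n$ of the first $n$ blocks lie outside $W_L$. If $\theta$ is small enough, the number of words of length $nL$ with this property is at most
\[
\sum_{i\leq\theta n}\binom ni\,2^{Li}\,2^{nL(h+\eta)}\leq2^{nL(h+2\eta)}.
\]
Each such word $u$ gives an interval $J_u$ of length $M\beta^{-nL}$. Every point of $Z$ lies in one of these intervals for infinitely many $n$. Hence $\dim_H(Z)\leq(h+2\eta)/\log_2\beta$. Let $\eta\to0$ and use Lemma \ref{sigma}.
\end{proof}

\begin{Remark}
For almost every $\beta$, the algorithm of \cite{BDJ} computes $\dim_H(U_\beta)$ from the largest eigenvalue of a finite transition matrix. By Theorem \ref{Dim}, the same computation gives $\dim_H(V_\beta)$ for almost every $\beta\in(1,2)$.
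\end{Remark}

\subsection{Closing up to a finite graph}

A finite saturated set is the vertex set of a finite directed graph, with one edge for each admissible digit. We obtain such a graph by showing that the hole contains neighbourhoods of the endpoints of $S$.

\begin{proof}[Proof of Theorem \ref{Graph}]
A finite saturated set lies in $V_\beta$, by Lemma \ref{basic}. Conversely, suppose that $V_\beta\neq\emptyset$, and let $K$ be a minimal survivor set.

By Theorem \ref{Main}, $\beta$ is an algebraic integer. The set $\mathcal D(K)\subseteq\mathbb Z[\beta]$ is bounded in each embedding with $|\beta'|>1$, by (\ref{conj}). It is bounded in each embedding with $|\beta'|<1$, because its elements are polynomials in $\beta$ with coefficients in $\{-1,0,1\}$. There are no other embeddings, so $\mathcal D(K)$ is finite.

By hypothesis and symmetry, neither $1$ nor $M-1$ lies in $K$. Since $T_0(1/\beta)=1$ and $T_1(M/\beta)=M-1$, both endpoints of $S$ lie in the hole. Fix $x\in K$. Choose $\rho>0$ such that $\rho\leq x\leq M-\rho$ and both endpoints of $S$ are at distance at least $\rho$ from $K$. We have
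\[
T_0(y)=\beta y,\qquad T_0(y)-M=\beta(y-M/\beta),
\]
\[
T_1(y)=\beta(y-1/\beta),\qquad M-T_1(y)=\beta(M-y).
\]
By induction, for every $y\in O(x)$, the points $y$, $T_0(y)$ and $T_1(y)$ are at distance at least $\rho$ from both $0$ and $M$. Consequently, if $|\xi|<\rho/\beta$, then $y+\xi$ lies in $J$ and has the same admissible digits as $y$.

Each set $P_n(x)\subset J$ is a translate of a subset of the finite set $\mathcal D(K)$. By the pigeonhole principle there are $n\geq0$ and $k\geq1$ with
\[
P_{n+k}(x)=P_n(x)-t,\qquad|t|<(\beta-1)\rho/\beta^2.
\]
Put $\xi=t/(\beta^k-1)$. Then $|\beta^j\xi|<\rho/\beta$ for $0\leq j\leq k$. So for $j<k$, the admissible digits carry $P_{n+j}(x)+\beta^j\xi$ exactly onto $P_{n+j+1}(x)+\beta^{j+1}\xi$. Moreover $P_{n+k}(x)+\beta^k\xi=P_n(x)+\xi$. Hence
\[
F=\bigcup_{j=0}^{k-1}\big(P_{n+j}(x)+\beta^j\xi\big)
\]
is a finite saturated set.
\end{proof}

\section{Examples}

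\begin{Example}
The base $3/2$ lies between $\sqrt2$ and $\varphi$ and is not an algebraic integer. So every $x\in(0,2)$ has a universal expansion in base $3/2$, and the sums $\sum_{i=0}^n\pm(3/2)^i$ are dense in $\mathbb R$. The same conclusions hold in base $\pi/2$, for every $x\in(0,2/(\pi-2))$.

The base $7/4$ is larger than $\varphi$, so $V_{7/4}$ is not empty. The set $U_{7/4}$ is countable by Glendinning and Sidorov \cite{GS}. Theorem \ref{Dim} therefore gives $\dim_H(V_{7/4})=0$.
\end{Example}

\begin{Example}
Let $\beta\approx1.4656$ be the Pisot number with $\beta^3=\beta^2+1$. Then $\beta^3(1+\beta-\beta^2)=1$ and $S\approx(0.682,1.466)$. The point $a=1/(\beta^2-1)\approx0.871$ lies in $S$, and
\[
T_0(a)=M-a,\qquad T_1(a)=\beta^{-3}a.
\]
The points $\beta^{-3}a$, $\beta^{-2}a$ and $\beta^{-1}a$ lie to the left of $S$, so only the digit $0$ is admissible at them. By symmetry, the eight points
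\[
\beta^{-j}a,\quad M-\beta^{-j}a\qquad(0\leq j\leq3)
\]
form a saturated set. Each of them has uncountably many expansions, and none of these expansions is universal.
\end{Example}

\section{Final remark}

Two questions remain open. The first is whether a Perron number in $(\sqrt2,\varphi)$ that is not Pisot can have $V_\beta\neq\emptyset$. For a base with no conjugate on the unit circle, Theorem \ref{Graph} reduces this to the expansions of $1$ and the existence of a finite saturated set. Such sets do occur for larger non-Pisot bases, since Borwein and Hare \cite{BH} found Salem numbers for which $A(\beta)$ is discrete.

The second is whether $L(\beta)=0$ for the bases of Theorem \ref{Main}. For that one needs $P_n(x)$ to be nearly dense at every large time $n$. The proof of Proposition \ref{entropy} finds a common maturity by the pigeonhole principle, and so it does not allow us to prescribe that time.

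\end{document}
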